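# The price of incomplete information in species sampling problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Species sampling problems call for predictions about an additional sample of size $m$, given an initial sample of size $n$. Often the species frequencies are not recorded, and only the accumulation curve of distinct species is available. We determine, up to absolute constants and at all horizons, the minimax risk of predicting from this curve the number of new species, the number of re-observed old species and the discovery probability. If $k$ bounds the expected number of species in the initial sample, the normalized risk is governed by $k^{-\omega}$ times explicit logarithmic factors, where $\omega=(2/\pi)\arcsin(n/(n+m))$. In particular, extrapolation is possible exactly when $m=o(n\log k)$. Following each species through its first $o(\log k)$ sightings does not change the exponent. We also find the exact order of the risk of estimating the total number of species. All rates are attained by explicit linear predictors.

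## 1. Introduction

Let $(X_i)_{i\ge1}$ be an exchangeable sequence directed by an almost surely discrete random probability measure $\tilde P$. Given $\tilde P=P$, the observations are independent draws from a population in which species $i$ has proportion $p_i$. An initial sample $(X_1,\dots,X_n)$ contains $K_n$ distinct species, with frequencies $\mathbf N_n$. Species sampling problems concern an additional sample $(X_{n+1},\dots,X_{n+m})$. The basic unknowns are the number $K_m^{(n)}$ of new species that it reveals, the number $R_m^{(n)}$ of old species that it re-observes, and the total proportion $D_m^{(n)}$ of the species absent from both samples. The last is the probability of a discovery at the following draw.

The Bayesian nonparametric treatment of these problems rests on the Gibbs-type priors of Gnedin and Pitman [12]. New species were studied in [15, 16]; see [3] for a review. Bacallado, Favaro and Trippa [2] studied the old species, that is, the looking-backward problems. Motivated by experiments that detect the presence of a species but not its abundance, they compared inference under complete, incomplete and almost-complete information. In their simulations the effect of losing the frequencies depends strongly on the prior parameters. For new species, a Gibbs-type prior makes the frequencies irrelevant by construction. This leaves open how much can be predicted without the frequencies when no prior stands in for them.

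With complete information the distribution-free theory is well developed. It starts with Good [13], Good and Toulmin [14] and Efron and Thisted [9]. Orlitsky, Suresh and Wu [18] showed that new species are predictable precisely up to $m$ of order $n\log n$; see also [22]. For fixed $m/n$ and Poisson sample sizes, Polyanskiy and Wu [19] proved that the minimax mean squared error, divided by $m^2$, is

$$n^{-\min\{1,\;2n/(n+m)\}}\tag{1.1}$$

up to logarithmic factors. The total number of species is treated in [21, 23], and further developments appear in [10, 11].

When the frequencies are missing, what typically remains is the *accumulation curve* $(K_1,\dots,K_n)$. It records only whether each observation was new. Extrapolating this curve is an old problem in ecology [7], taxonomy [4] and software reliability [17], usually addressed by fitting a model; see [24] for a recent Bayesian proposal. To our knowledge, its distribution-free statistical limits have not been determined. We obtain

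1. the minimax risk, up to absolute constants, of predicting $K_m^{(n)}$, $R_m^{(n)}$ and $D_m^{(n)}$ from the curve, at all horizons and as a function of the expected number of observed species;
2. the minimax risk, up to absolute constants, of estimating the total number of species from the curve;
3. the minimax exponent when each species is also followed through its first few sightings.

Without the frequencies, the exponent in (1.1) becomes $(2/\pi)\arcsin(n/(n+m))$. The parametric rate is therefore lost for every fixed $m/n>0$, but the horizon $n\log n$ survives. At a given polynomial accuracy, the frequencies extend the range of prediction by a factor between $2$ and $\pi$.

Several ideas come from earlier work. Brown and Grabovsky [6] found the arcsine exponent in the deterministic problem of extrapolating a completely monotone function known to a given $L^2$ precision. Complex-analytic bounds for species problems appear in [19], and lower bounds from pairs of random populations in [19, 23]. Our predictor is built on a Carleman-type formula [1]. What is new here is the analysis of the dependent experiment generated by the curve, together with matching analytic estimates that lose no logarithmic factor in any regime.

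Section 2 defines the levels of information and the risks. Section 3 states the results, and Section 4 illustrates the exponents. Proofs are in the Appendix.

## 2. Preliminaries and main definitions

We work conditionally on the population $P=(p_i)$, so our upper bounds apply whatever prior generated it. Sample sizes are fixed. The symbols $\lesssim$ and $\asymp$ hide absolute constants unless stated otherwise.

**Definition 2.1.** For $r\ge1$, the *record of order $r$* gives, for each species in $(X_1,\dots,X_n)$, the set of indices of its first $r$ representatives, or of all of them if there are fewer. Species names are not recorded.

The record of order $n$ is the random partition induced by the sample, which is complete information. The record of order $1$ is equivalent to the accumulation curve, and to the discovery indicators $Y_j=K_j-K_{j-1}$, $j\le n$. We call it incomplete information. We call the intermediate orders almost-complete information.

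These notions differ from those of [2], where one retains $K_n$ alone or $K_n$ with some of the frequencies. The next example explains the change.

**Example 2.1.** Under a Gibbs-type prior, $K_n$ is sufficient for predicting new species [16], so the curve and its last value give the same prediction. Without a prior, the last value is not enough. Let $1\ll k\ll n$. A uniform population of $k$ species has $K_{2n}\approx K_n\approx k$. A population with one dominant species and a mass $k/n$ spread over very rare species has $K_n\approx k$ and $K_{2n}\approx2k$.

For $k\le n$, let $\mathcal P_{n,k}=\{P:\mathbb E_PK_n\le k\}$. The class $\mathcal P_{n,n}$ contains every discrete distribution. Smaller values of $k$ are relevant for power-law and Gibbs-type populations, where $K_n=o(n)$. The minimax risk for a quantity $Z$ is

$$\mathcal M_r(Z)=\inf_{\hat Z}\ \sup_{P\in\mathcal P_{n,k}}\mathbb E_P(\hat Z-Z)^2,$$

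where $\hat Z$ ranges over all functions of the record of order $r$.

Put $\tau=m/n$, $t=1+\tau$ and $\ell=\log k$. For $u\ge1$, define

$$\alpha(u)=\arcsin\frac1u,\qquad\beta(u)=\arccos\frac1u,\qquad b(u)=\beta(u)+\frac1\ell,\qquad Q(u)=\frac{\min\{n/k,\,1+\ell/u^2\}}{\sqrt{1+\ell/u}}.$$

The rates are expressed through

$$\omega=\frac2\pi\arcsin\frac1t,\qquad\varepsilon=\frac{k^{-\omega/2}\,Q(t)^{1-\omega}}{b(t)},\qquad d=\min\Big\{\tau,\ \frac{t\sqrt{t^2-1}}{\ell}\Big\}.$$

Finally, let $\lambda_i=-n\log(1-p_i)$ and $g(s)=\sum_i\lambda_ie^{-\lambda_is}$. Here we exclude point masses, for which the upper bounds follow by continuity. Then $\mathbb EK_j=\int_0^{j/n}g$, and hence

$$\mathbb EK_m^{(n)}=\int_1^tg,\qquad\mathbb ER_m^{(n)}=\mathbb EK_{m\wedge n}-\int_{\tau\vee1}^tg,\qquad\mathbb ED_m^{(n)}=\int_t^{t+1/n}g.\tag{2.1}$$

The curve is a noisy observation of $g$ on $(0,1]$, and each problem requires continuing $g$ up to $t$.

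## 3. Minimax prediction under incomplete information

### 3.1. New and old species

Set

$$A=\frac2\pi\log\big(\sqrt k\,b(t)Q(t)\big),\qquad\varrho=1-\ell^{-2},\qquad q(z)=\frac{16z^2}{(1+z)^4}.$$

For $u\ge1$, define

$$w_u(s)=\frac{e^{A\beta(u/\varrho)}}{\pi}\,\frac{q(s/u)}{u-s}\,\sin\Big(A\operatorname{arcosh}\frac\varrho s\Big)\mathbf 1_{\{0<s<\varrho\}},\qquad\hat g(u)=\sum_{j=1}^nY_j\;n\!\int_{(j-1)/n}^{j/n}w_u(s)\,\mathrm ds.$$

Our predictors are

$$\hat K=\int_1^t\hat g,\qquad\hat R=K_{m\wedge n}-\int_{\tau\vee1}^t\hat g,\qquad\hat D=\frac{\hat g(t)}n.\tag{3.1}$$

**Theorem 1.** *There is an absolute constant $k_0$ such that, whenever $k_0\le k\le n$,*

$$\begin{aligned}
\mathcal M_1\big(K_m^{(n)}\big)&\asymp k\tau+(kd\varepsilon)^2,&&m\ge1,\\
\mathcal M_1\big(R_m^{(n)}\big)&\asymp(m\wedge k)+\big(k(d\wedge1)\varepsilon\big)^2,&&m\ge2,\\
\mathcal M_1\big(D_m^{(n)}\big)&\asymp(k\varepsilon/n)^2,&&m\ge0.
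\end{aligned}$$

*The predictors (3.1) attain these orders.*

The remaining case is covered by $R_1^{(n)}=1-K_1^{(n)}$. The terms $k\tau$ and $m\wedge k$ reflect the randomness of the additional sample. The other terms are the cost of extrapolation.

**Corollary 3.1.**

*(i) If $\tau$ stays in a compact subset of $(0,\infty)$, then, with constants depending on that subset,*

$$\mathcal M_1\big(K_m^{(n)}\big)\asymp\mathcal M_1\big(R_m^{(n)}\big)\asymp\begin{cases}n^{2-\omega}(\log n)^{\omega-3},&k=n,\\ k^{2-\omega}(\log k)^{-1-\omega},&k\log k\le n.\end{cases}$$

*(ii) Let $k\to\infty$ and $m\ge n$. Each of $\mathcal M_1(K_m^{(n)})/(k\tau)^2$, $\mathcal M_1(R_m^{(n)})/k^2$ and $\mathcal M_1(D_m^{(n)})/(k/n)^2$ tends to zero if and only if $m=o(n\log k)$.*

*(iii) The missing mass satisfies $\mathcal M_1(D_0^{(n)})\asymp k(\log k)^2/n^2$.*

The denominators in (ii) are the orders of the risk when the data are ignored. For $k=n$, part (iii) gives $(\log n)^2/n$, against $1/n$ for the Good–Turing estimator.

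The bound $k$ need not be known. Let $\hat k$ be the smallest number of the form $n2^{-i}$, $i\ge0$, that is at least $\max\{k_0,(2K_n)\wedge n\}$. Compute (3.1) with $k=\hat k$, and project the results on $[0,\hat k\tau]$, $[0,\hat k]$ and $[0,\hat k/n]$, respectively.

**Proposition 1.** *For $n\ge k_0$ and every $P$, these predictors satisfy the upper bounds of Theorem 1 with $k=\max\{k_0,\mathbb E_PK_n\}$.*

### 3.2. The total number of species

The number $S(P)$ of species in the population can be estimated only if arbitrarily rare species are excluded. As in [21, 23], let $\mathcal Q_N$ be the class of distributions whose positive masses are all at least $1/N$.

**Theorem 2.** *For $N$ larger than an absolute constant and $N/\log N\le n\le N$,*

$$\inf_{\hat S}\sup_{P\in\mathcal Q_N}\mathbb E_P\big(\hat S-S(P)\big)^2\asymp N^2\exp\Big(-4\sqrt{\frac{n\log n}{\pi N}}\Big),$$

*where $\hat S$ ranges over all functions of the accumulation curve.*

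Thus the curve determines $S(P)$ to within $o(N)$ as soon as $n\gg N/\log N$, although only $o(N)$ species may have been seen. This is the same threshold as under complete information [21, 23].

### 3.3. Almost-complete information

The record of order $r$ contains the numbers of species with frequencies $1,\dots,r-1$ at every intermediate sample size. Classical estimators rely on the first few of these counts, so one might expect them to restore the exponent in (1.1). They do not.

**Theorem 3.** *Let $k\to\infty$ with $k\le n$, let $\tau$ stay in a compact subset of $(0,\infty)$, and let $r=o(\log k)$. For each $Z\in\{K_m^{(n)},R_m^{(n)},nD_m^{(n)}\}$,*

$$\mathcal M_r(Z)=k^{2-\omega+o(1)}.$$

The scale $\log k$ is the natural limit. For $k=n$ and $\tau>1$, the binomially smoothed estimator of [18] uses only frequencies of order at most $\log n$, and it achieves an exponent of at least $1/\tau>\omega$. We do not determine the exponent when $r/\log k$ has a finite positive limit.

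## 4. Numerical illustrations

For $k=n$ and fixed $t$, the risk of predicting $K_m^{(n)}$, divided by $m^2$, is $n^{-\zeta+o(1)}$. The table evaluates $\zeta$ from (1.1) and from Theorems 1 and 3.

| $t=(n+m)/n$ | 1.1 | 1.5 | 2 | 3 | 5 | 10 |
|---|---|---|---|---|---|---|
| Complete information | 1 | 1 | 1 | 0.667 | 0.400 | 0.200 |
| Record of order $o(\log n)$ | 0.726 | 0.465 | 0.333 | 0.216 | 0.128 | 0.064 |

When the sample is doubled, the optimal root mean squared error is of order $\sqrt n$ with the frequencies and $n^{5/6}(\log n)^{-4/3}$ with the curve alone.

Conversely, fix a target exponent $\zeta\in(0,1)$. Complete information reaches $t=2/\zeta$, while the curve reaches $t=1/\sin(\pi\zeta/2)$. The ratio $2\sin(\pi\zeta/2)/\zeta$ increases from $2$ to $\pi$ as $\zeta$ decreases from $1$ to $0$. These comparisons are asymptotic, and we have not optimized $k_0$ or the implied constants.

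## Appendix

### A.1. Proofs of the results in Section 3.1

Since $1/\ell\le b\le3$ and $(1+\ell)^{-1/2}\le Q\le1+\ell$, we have $A=\ell/\pi+O(\log\ell)$. We take $k_0$ large, so that in particular $0.3\ell\le A\le\ell$. From $1-\omega\le b(t)\le3$ we get $b(t)^{1-\omega}\asymp1$. The definition of $A$ then gives

$$\frac{\sqrt k\,e^{A\beta(t)}}{b(t)}=ke^{-A\alpha(t)}Q(t)\asymp k\varepsilon,\qquad k\varepsilon\gtrsim\ell\sqrt k.\tag{A.1}$$

The last inequality holds because $e^{A\beta(t)}\gtrsim1+\ell\beta(t)$. For $P\in\mathcal P_{n,k}$ and $0<s\le1$, we also have

$$\sum_i(\lambda_i\wedge1)\le2k,\qquad g(s)\le\frac{2k}s,\qquad|g'(s)|\le\frac{2k}{s^2}.\tag{A.2}$$

Throughout, $(Z,V)$ is one of the pairs $(K_m^{(n)},k\tau)$, $(R_m^{(n)},m\wedge k)$ and $(nD_m^{(n)},k)$.

**Lemma A.1.** *Let $P\in\mathcal P_{n,k}$. For every finite sequence $(c_j)$,*

$$\operatorname{Var}\sum_jc_jY_j\le4k\sum_j\frac{c_j^2}{j\wedge n}.$$

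*Moreover, $\operatorname{Var}K_j\le\mathbb EK_j$ and $\operatorname{Var}Z\lesssim V$.*

*Proof.* The Efron–Stein inequality [5, Theorem 3.1] gives $\operatorname{Var}W\le\sum_j\mathbb E(W-W_j)^2$ whenever $W_j$ does not depend on $X_j$. Let $W_j$ be computed by ignoring $X_j$, with the other indices unchanged.

For $W=\sum c_jY_j$, the difference vanishes unless $j$ is the first index of its species. In that case it is $c_j-c_{j'}$, where $j'$ is the second index and $c_{j'}=0$ if there is none. Hence

$$\operatorname{Var}W\le2\sum_jc_j^2\,\mathbb P(X_j\text{ is the first or second of its species}).$$

By exchangeability the probability is at most $2\mathbb EK_j/j$. This is at most $2k/(j\wedge n)$, because $\mathbb EK_j$ is increasing and concave. The first claim and the bound for $K_m^{(n)}$ follow.

Ignoring one observation changes $R_m^{(n)}$ by at most one, and does so for at most $2R_m^{(n)}$ observations. Thus $\operatorname{Var}R_m^{(n)}\le2\mathbb ER_m^{(n)}\le2(m\wedge k)$.

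Finally, absences of distinct species are negatively correlated. This gives $\operatorname{Var}K_j\le\mathbb EK_j$ and $\operatorname{Var}(nD_m^{(n)})\le\sum\lambda_i^2e^{-\lambda_i}\le2k$. ∎

The function $\beta(z)=\arccos(1/z)$ maps the slit half-plane $\Omega=\{\operatorname{Re}z>0\}\setminus(0,1]$ analytically onto the strip $0<\operatorname{Re}\beta<\pi/2$. Its boundary values are $\pm i\operatorname{arcosh}(1/s)$ on the upper and lower sides of the slit, and $\pi/2+i\operatorname{arsinh}(1/y)$ at $z=iy$.

**Lemma A.2.** *For $u>1$ and $\lambda\ge0$, let*

$$\Delta_u(\lambda)=e^{-\lambda u}-\frac{e^{A\beta(u)}}\pi\int_0^1\frac{q(s/u)}{u-s}\sin\Big(A\operatorname{arcosh}\frac1s\Big)e^{-\lambda s}\,\mathrm ds.$$

*Then*

$$|\Delta_u(\lambda)|\lesssim\frac{e^{-A\alpha(u)}}{\sqrt{1+A/u}}\min\Big\{1,\frac{1+A/u^2}\lambda\Big\}.$$

*Proof.* Integrate $e^{-\lambda z}e^{A(\beta(u)-\beta(z))}q(z/u)/(z-u)$ over $\partial\Omega$. It is $O(|z|^{-3})$ at infinity, bounded near $0$ and $1$, and has residue $e^{-\lambda u}$ at $u$. The two sides of the slit produce the integral in the statement. The imaginary axis, parametrized by $z=iux$, gives $\Delta_u(\lambda)=\pi^{-1}e^{-A\alpha(u)}\operatorname{Re}I$, where

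$$I=\int_0^\infty e^{-i\phi(x)}\kappa(x)\,\mathrm dx,\qquad\phi(x)=\lambda ux+A\operatorname{arsinh}\frac1{ux},\qquad\kappa(x)=\frac{q(ix)}{1-ix}.$$

Here

$$\phi''(x)=\frac{A(1+2u^2x^2)}{x^2(1+u^2x^2)^{3/2}}\ge\frac A{u(1+x)^3}.$$

Van der Corput's lemma [20, Chapter VIII] states that $|\int e^{-i\phi}|\lesssim c^{-1/2}$ over any interval on which $\phi''\ge c>0$. Together with the trivial bound, it yields

$$\Big|\int_0^Xe^{-i\phi}\Big|\lesssim(1+A/u)^{-1/2}(1+X)^{3/2}.$$

Integration by parts therefore gives

$$\Big|\int_0^\infty e^{-i\phi}\chi\Big|\lesssim(1+A/u)^{-1/2}\tag{A.3}$$

whenever $\chi(x)=o(x^{-3/2})$ at infinity and $\int_0^\infty(1+x)^{3/2}|\chi'|\lesssim1$. Taking $\chi=\kappa$ proves the first bound in the minimum.

For the second, integrate the factor $e^{-i\lambda ux}$ by parts. Since $\kappa(0)=0$,

$$i\lambda uI=\int_0^\infty e^{-i\phi(x)}\Big(\kappa'(x)+\frac{iA}u\,\frac{\kappa(x)}{x^2}\,\frac{ux}{\sqrt{1+u^2x^2}}\Big)\mathrm dx.$$

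The rational function $\kappa(x)/x^2$ is smooth on $[0,\infty)$ and of order $x^{-5}$, and the last factor increases from $0$ to $1$. So (A.3) applies to both terms uniformly in $u$, giving $\lambda|I|\lesssim(1/u+A/u^2)(1+A/u)^{-1/2}$. ∎

**Lemma A.3.** *For $P\in\mathcal P_{n,k}$ and every $u\ge1$,*

$$\big(\mathbb E(\hat g(u)-g(u))^2\big)^{1/2}\lesssim\frac{\sqrt k\,e^{A\beta(u)}}{b(u)}+ke^{-A\alpha(u)}Q(u).$$

*Proof.* Since $\arccos$ is Hölder continuous of order $1/2$, we have $0\le\beta(u/\varrho)-\beta(u)\lesssim1/\ell$. Also $u-\varrho\gtrsim b(u)^2$. Therefore

$$J^2:=\int_0^1\frac{w_u(s)^2}{s^2}\,\mathrm ds\lesssim e^{2A\beta(u)}\int_0^\varrho\frac{\mathrm ds}{(u-s)^2}\lesssim\frac{e^{2A\beta(u)}}{b(u)^2}.$$

Lemma A.1 and Jensen's inequality give $\operatorname{Var}\hat g(u)\le4kJ^2$.

Next, $\mathbb E\hat g(u)=\int_0^1w_u\bar g$, where $\bar g$ averages $g$ over each cell $((j-1)/n,j/n]$. By (A.2), $|\bar g-g|\lesssim k/s$ on the first cell and $|\bar g-g|\lesssim k/(ns^2)$ on the others. Hence $\int_0^1s^2(\bar g-g)^2\lesssim k^2/n\le k$, and $|\int w_u(\bar g-g)|\lesssim\sqrt kJ$.

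Finally, a change of variable gives

$$g(u)-\int_0^1w_ug=\sum_i\lambda_i\,\Delta_{u/\varrho}(\varrho\lambda_i).$$

Put $C_u=1+\ell/u^2$. The sum $\sum_i(\lambda_i\wedge C_u)$ is at most $2kC_u$ by (A.2). It is also at most $2n+C_u\lesssim n$, because $\lambda_i\le2np_i$ for all species but at most one. Lemma A.2 now bounds the last display by a multiple of $ke^{-A\alpha(u)}Q(u)$. ∎

*Proof of the upper bounds in Theorem 1.* For $1\le u\le t$, put $x=\ell(\beta(t)-\beta(u))$. Then $b(t)/b(u)\le1+x$. Since $1/u=\cos\beta(u)$,

$$Q(u)/Q(t)\le1+\ell(u^{-2}-t^{-2})\le1+2x.$$

By (A.1) and $A\ge0.3\ell$, the bound of Lemma A.3 is at most a multiple of $k\varepsilon e^{-x/4}$. Concavity of $\beta$ gives $x\ge\ell(t-u)/(t\sqrt{t^2-1})$ when $t>1$. Minkowski's inequality then shows that, for $1\le u_0\le t$,

$$\Big(\mathbb E\Big(\int_{u_0}^t(\hat g-g)\Big)^2\Big)^{1/2}\lesssim k\varepsilon\min\{t-u_0,d\}.$$

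Take $u_0=1$ and $u_0=\tau\vee1$, and use (2.1) and Lemma A.1. This proves the first two bounds. For the third, use Lemma A.3 at $u=t$. The remaining errors are $|n\mathbb ED_m^{(n)}-g(t)|\le2k/n$ and a standard deviation of order at most $\sqrt k$, and both are absorbed by (A.1). ∎

We turn to the lower bounds. The indices in a record reveal how many repeated observations separate the discoveries, and this couples the species. The next lemma hides the repeats among the arrivals of one dominant species.

Let $T=1+20/\sqrt n\le2$. For a finite signed measure $\nu$ on $(0,\infty)$, put $G(s)=\int e^{-\lambda s}\nu(\mathrm d\lambda)$ and

$$\Gamma_r^2=\sum_{l=0}^{r-1}\int_0^T\Big(\frac{G^{(l)}(s)}{l!}\Big)^2\mathrm ds+\sum_{l=0}^{r-2}\Big(\frac{G^{(l)}(T)}{l!}\Big)^2.$$

For the three choices of $Z$, let $\Theta(G)$ be, respectively,

$$\int_1^tG,\qquad\int_0^{\tau\wedge1}G-\int_{\tau\vee1}^tG,\qquad G(t).$$

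**Lemma A.4.** *There is an absolute constant $\delta>0$ such that, if*

$$r\int\mathrm d|\nu|\le\delta n,\qquad\int\frac{\mathrm d|\nu|}{1+\lambda}\le\delta k,\qquad8^r\Gamma_r\le\delta\sqrt k,\tag{A.4}$$

*then $\Theta(G)^2\lesssim\mathcal M_r(Z)+V+1$.*

*Proof. Step 1: two priors.* Write $\nu=\nu_+-\nu_-$ for the Jordan decomposition. Let $\rho_\pm$ be the measure $\lambda^{-1}\nu_\pm(\mathrm d\lambda)$ plus an atom of mass $\delta k/r^2$ at $\lambda=r$. Then

$$r\int\lambda\,\mathrm d\rho_\pm\le2\delta n,\qquad\int(\lambda\wedge1)\,\mathrm d\rho_\pm\le3\delta k.$$

In this proof, $(\lambda_i)_{i\ge1}$ denotes a Poisson process with intensity $\rho_\pm$, and $L=\sum\lambda_i$. By Markov's inequality, the event

$$\mathcal E=\Big\{rL\le n/100,\ \sum_i(\lambda_i\wedge1)\le k/2\Big\}$$

has probability $1-O(\delta)$. On $\mathcal E$, set $p_i=\lambda_i/n$ and $p_0=1-L/n$. This population lies in $\mathcal P_{n,k}$, so conditioning on $\mathcal E$ defines two priors on that class.

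*Step 2: continuous time.* Let the species $i\ge1$ arrive as independent Poisson processes of rates $\lambda_i$, and species $0$ at rate $(n-L)_+$. On $\mathcal E$, the successive arrivals are independent draws from $P$.

For each species $i\ge1$ that arrives in $[0,T]$, keep the tuple of its first $r$ arrival times there, or all of them if there are fewer. Let $\mathcal D$ be the unlabelled collection of these tuples. Let $\mathcal O$ be the set of all other arrival times in $[0,T]$.

To reconstruct the record of order $r$ from $(\mathcal D,\mathcal O)$, assign the first $r$ points of $\mathcal O$ to species $0$ and rank all the times. On $\mathcal E$ this succeeds unless fewer than $n$ individuals arrive by time $T$, or one of the first $r$ individuals is not of species $0$. These events have probabilities at most $1/200$ and $rL/n\le1/100$.

*Step 3: comparison of the laws.* The total variation distance between Poisson processes with intensities $h_1$ and $h_2$ is at most $(\int(h_1-h_2)^2/(h_1+h_2))^{1/2}$. This follows from their Hellinger affinity, which is $\exp(-\frac12\int(\sqrt{h_1}-\sqrt{h_2})^2)$.

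Before conditioning on $\mathcal E$, the collection $\mathcal D$ is a Poisson process on tuples $s_1<\dots<s_l$. Put $h_l^\pm(s)=\int\lambda^le^{-\lambda s}\,\mathrm d\rho_\pm$. The intensity of $\mathcal D$ is $h_l^\pm(T)$ for $1\le l<r$ and $h_r^\pm(s_r)$ for $l=r$. On $(0,T]$,

$$|h_l^+-h_l^-|=|G^{(l-1)}|,\qquad h_l^\pm\ge\delta k\,l!\,r^{-2}e^{-2r}.$$

The $l$-tuples have volume $T^l/l!$, and the $r$-tuples ending at $s$ have volume $s^{r-1}/(r-1)!$. The squared distance between the two laws of $\mathcal D$ is therefore at most $2^rr^2e^{2r}\Gamma_r^2/(\delta k)\le\delta$.

Let $L(s)$ be the total rate of the species $i\ge1$ with fewer than $r$ arrivals by time $s$. On $\mathcal E$, given the rates and the tuple of each species, $\mathcal O$ is Poisson with intensity $n-L(s)$. Write $\bar L_\pm(s)=\mathbb E_\pm L(s)$. Campbell's formula gives

$$\int_0^T\operatorname{Var}_\pm L(s)\,\mathrm ds\le\int\lambda^2\,\frac r\lambda\,\mathrm d\rho_\pm\le2\delta n,\qquad\bar L_+(s)-\bar L_-(s)=\sum_{l<r}\frac{(-s)^lG^{(l)}(s)}{l!}.$$

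The last function has squared $L^2(0,T)$ norm at most $4^r\Gamma_r^2\le\delta^2n$. Under either sign, replacing $\mathcal O$ by an independent Poisson process of intensity $n-\bar L_+$ thus changes the law of $(\mathcal D,\mathcal O)$ by at most

$$\mathbb P_\pm(\mathcal E^c)+\Big(\frac1n\,\mathbb E_\pm\int_0^T\big(L(s)-\bar L_+(s)\big)^2\mathrm ds\Big)^{1/2}\lesssim\sqrt\delta.$$

Consequently, the laws of the record under the two priors are within total variation distance $3/100+O(\sqrt\delta)$. We fix $\delta$ so that this is at most $1/2$ and $\mathbb P_\pm(\mathcal E)\ge1/2$.

*Step 4: separation.* For the three choices of $Z$, let $\psi(\lambda)$ be

$$e^{-\lambda}-e^{-t\lambda},\qquad(1-e^{-\lambda})(1-e^{-\tau\lambda}),\qquad\lambda e^{-t\lambda}.$$

The inequality $0\le e^{-jp}-(1-p)^j\le jp^2e^{-(j-1)p}$ shows that species $i\ge1$ contributes $\psi(\lambda_i)+O(p_i)$ to $\mathbb E_PZ$. Species $0$ contributes at most one. Thus $\mathbb E_PZ=\sum\psi(\lambda_i)+O(1)$ on $\mathcal E$.

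Before conditioning, this sum has mean $\theta_\pm=\int\psi\,\mathrm d\rho_\pm$ and variance $\int\psi^2\,\mathrm d\rho_\pm\le\theta_\pm\lesssim V$. Moreover $\theta_+-\theta_-=\Theta(G)$. If $\hat Z$ has worst-case risk $M$, Lemma A.1 now gives $\mathbb E(\hat Z-\theta_\pm)^2\lesssim M+V+1$ under the respective priors.

By Chebyshev's inequality, $\hat Z$ lies within $C\sqrt{M+V+1}$ of $\theta_\pm$ with probability at least $0.9$ under the respective priors. By Step 3, these two intervals must intersect. ∎

It remains to construct $\nu$. For real $t\ge1$, put $\gamma=1/(20b(t))$ and $A_0=A-2\gamma$. Then $1/60\le\gamma\le\ell/20$ and $A_0\asymp\ell$. Define

$$F(\xi)=\xi\sinh(A_0\xi)\Big(\frac{\sinh\gamma\xi}{\gamma\xi}\Big)^2,\qquad a(z)=\frac{z^4}{(1+z)^5},\qquad H(z)=a(z/t)\,F(\beta(z)).$$

Since $F$ is even and entire, $H$ extends analytically across the slit to the whole right half-plane. Write $B=e^{\pi A/2}$, $\mu=1+\ell/t$ and $\Lambda=1+\ell/t^2$.

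**Lemma A.5.**

*(a) $H$ is the Laplace transform of a real function $f$ on $(0,\infty)$ with $\|f\|_1\lesssim B\sqrt\mu$ and $\|\lambda f\|_1\lesssim B\sqrt\mu\,\Lambda$.*

*(b) $|H(z)|\lesssim e^{A\operatorname{Re}\beta(z)}$ for $\operatorname{Re}z>0$, and $\int_0^T(H+H')^2\lesssim\Lambda^2b(t)^2$.*

*(c) $H\ge0$ on $[1,\infty)$ and $H'\ge0$ on $[1,t]$. For $1\vee(t/2)\le u\le t$,*

$$H(u)\gtrsim\beta(u)^2e^{A\beta(u)},\qquad H(u)+H'(u)\gtrsim\Lambda e^{A\beta(u)}.$$

*Proof.* We have $|F(\xi)|\le\gamma^{-1}e^{A|\operatorname{Re}\xi|}$. This proves the first claim of (b) and gives $|H(z)|\lesssim B/(1+|z|/t)$. By the Paley–Wiener theorem, $H$ is the Laplace transform of some $f\in L^2(0,\infty)$. This function is real because $H$ is real on $(0,\infty)$.

Cauchy's estimate with radius $1/\ell$ gives $|F^{(j)}(\xi)|\lesssim B\ell^j$ for $|\operatorname{Re}\xi|\le\pi/2$ and $j\le2$. At $z=iy$, we have $|\beta'|\le y^{-2}$ and $|\beta''|\le2|y|^{-3}$. Also $|a^{(j)}(ix)|\lesssim|x|^{4-j}(1+|x|)^{-5}$. Leibniz's rule yields

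$$\Big|\frac{\mathrm d^j}{\mathrm dy^j}H(iy)\Big|\lesssim\frac{B(\mu/t)^j}{1+|y|/t},\qquad j=0,1,2,\quad y\ne0.$$

Both $H(iy)$ and its first derivative tend to zero at $y=0$. Plancherel's identity therefore gives $\|\lambda^jf\|_2\lesssim B\sqrt t\,(\mu/t)^j$ for $j\le2$. Apply Carlson's inequality $\|h\|_1^2\le\pi\|h\|_2\|\lambda h\|_2$ to $h=f$ and $h=\lambda f$. Since $\mu/t\le\Lambda$, this proves (a).

On $(0,1)$, write $s=1/\cosh v$. Then $sv\le1$ and $s^2v\le|\mathrm ds/\mathrm dv|\le v$. Direct differentiation gives

$$|F(iv)|\lesssim v(1+\gamma v)^{-2},\qquad|F'(iv)|\lesssim\ell v(1+\gamma v)^{-2}.$$

The factor $a(s/t)$ is at most $s^4/t^4$, and its derivative is at most $4s^3/t^4$. Hence $|H+H'|\lesssim\Lambda(1+\gamma v)^{-2}$, and $\int_0^1(H+H')^2\lesssim\Lambda^2\gamma^{-2}$.

On $[1,T]$, we have $\xi=\beta(s)\lesssim n^{-1/4}\lesssim1/\ell$. Thus $F(\xi)\lesssim1$ and $F'(\xi)\lesssim\ell\xi$. Since $\beta'(s)=1/(s^2\sin\xi)$, we get $|H+H'|\lesssim\Lambda$ there. As $T-1\lesssim\ell^{-2}\le b(t)^2$, part (b) follows.

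The signs in (c) hold because $F$ has nonnegative Taylor coefficients and $a$ is positive on $(0,\infty)$ and increasing on $(0,1]$. In the stated range, put $\xi=\beta(u)$. Then $a(u/t)\gtrsim1$ and $e^{A_0\xi}\asymp e^{A\xi}$. The bounds $F(\xi)\ge\xi\sinh A_0\xi$ and $F'(\xi)\ge A_0\xi\cosh A_0\xi$ give

$$H(u)\gtrsim\xi^2e^{A\xi},\qquad H'(u)\gtrsim\ell t^{-2}e^{A\xi}.$$

If $t\ge4$, then $\xi\ge\pi/3$. If $t<4$, then $\ell/t^2\gtrsim\Lambda$. Either way (c) follows. ∎

*Proof of the lower bounds in Theorem 1.* Take

$$\nu(\mathrm d\lambda)=\frac{c\sqrt k}{\Lambda b(t)}(1-\lambda)f(\lambda)\,\mathrm d\lambda,\qquad\text{so that}\qquad G=\frac{c\sqrt k}{\Lambda b(t)}(H+H').$$

Since $B\sqrt\mu=\sqrt k\,b(t)\min\{n/k,\Lambda\}$, Lemma A.5 shows that (A.4) holds with $r=1$ for a small absolute constant $c$.

On $[t-d/2,t]$ we have $\beta'(u)\le4\beta'(t)$, and so $\ell(\beta(t)-\beta(u))\le2$; this is trivial if $t=1$. By Lemma A.5(c) and (A.1), $G\gtrsim k\varepsilon$ on this interval, and $G\ge0$ on $[1,t]$. Also $(\int_0^{\tau\wedge1}G)^2\le(\tau\wedge1)k\le m\wedge k$. Lemma A.4 therefore bounds

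$$(kd\varepsilon)^2,\qquad\big(k(d\wedge1)\varepsilon\big)^2,\qquad(k\varepsilon)^2,$$

respectively, by a multiple of $\mathcal M_1(Z)+V+1$.

For $Z=nD_m^{(n)}$, the term $V+1$ is negligible by (A.1), and the proof is complete. In the other two cases it suffices to show $\mathcal M_1(Z)\gtrsim V$. Indeed, $V\ge1$ except when $Z=K_m^{(n)}$ and $k\tau<1$. In that case $\omega\ge1/2$, so $\varepsilon\le1$ and $(kd\varepsilon)^2\le V$.

Consider $J$ light species of mass $p$ each and one heavy species of mass $1-Jp\ge1/2$. Given the initial sample, projection on the individual additional observations shows that the variance of $Z$ is at least $m\operatorname{Var}\chi(X_{n+1})$. Here $\chi(i)=(1-p_i)^{m-1}$ if $i$ is eligible, and $\chi(i)=0$ otherwise. Eligible means unseen when $Z=K_m^{(n)}$, and old when $Z=R_m^{(n)}$.

If $p\le1/(4m)$, then $\chi\ge3/4$ on eligible light species. Whenever $\chi\le1/2$ on the heavy species, the conditional variance is thus at least $m/32$ times the eligible light mass.

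For $K_m^{(n)}$, take $p=1/(4(n+m))$ and $J=\lfloor k/(2np)\rfloor$, and restrict to the event that $X_1$ is heavy. The expected conditional variance is at least a multiple of $mJp\asymp k\tau$.

For $R_m^{(n)}$ with $m\ge2$, the heavy species always has $\chi\le1/2$. Take $p=1/(4m)$, put $h=1-(1-p)^n\asymp1\wedge(n/m)$, and take $J=\min\{2m,\lfloor k/(2h)\rfloor\}$. The expected conditional variance is at least a multiple of $Jh\asymp m\wedge k$. Both populations lie in $\mathcal P_{n,k}$. ∎

*Proof of Corollary 3.1.* Parts (i) and (iii) follow by substitution. For (ii), put $x=\ell/t$. When $\tau\ge1$, we have $b(t)\asymp1$, $\omega\ell\asymp x$, $d\asymp\tau/(1+x)$ and $(1+x)^{-1/2}\le Q(t)\le(1+x)^{1/2}$. Thus $\varepsilon\to0$ if $x\to\infty$. Along any subsequence on which $x$ is bounded, $\varepsilon$ and $d/\tau$ stay bounded away from zero. ∎

*Proof of Proposition 1.* Let $k=\max\{k_0,\mathbb EK_n\}$ and $\mathcal B=\{\mathbb EK_n/2\le K_n\le2k\}$. By Lemma A.1, it suffices to bound the mean squared distance from the predictor to $\mathbb EZ$.

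On $\mathcal B$, the variable $\hat k$ takes at most four values, all in $[k,8k]$. For each of them, Theorem 1 applies with a rate comparable to the rate at $k$. The projection interval contains the mean being estimated, so projection does not increase the distance. Summing over these values controls the contribution of $\mathcal B$.

Off $\mathcal B$, the distance is $O(\tau(K_n+k))$ for $Z=K_m^{(n)}$ and $O(K_n+k)$ in the other cases. The variable $K_n$ is a sum of negatively associated indicators, so it satisfies the Chernoff bounds for independent indicators [8]. Hence $\mathbb E[(K_n+k)^2\mathbf 1_{\mathcal B^c}]\lesssim1$. The resulting terms $O(\tau^2)$ and $O(1)$ are absorbed by the rates, by (A.1) and $d\ge\tau/\ell$. ∎

### A.2. Proof of the result in Section 3.2

*Proof of Theorem 2.* Take $k=n$, and put

$$\lambda_0=\frac nN,\qquad x=2\sqrt{\frac{\lambda_0\ell}\pi},\qquad t=\frac x{2\lambda_0}.$$

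Lemmas A.2, A.3 and A.5 hold for every real $t\ge1$, and we use them with this value. For large $N$,

$$1\le x\lesssim\sqrt\ell,\qquad t\ge\sqrt{\ell/\pi},\qquad\ell/t=\pi x/2,\qquad Q(t)\asymp x^{-1/2},\qquad B\asymp\sqrt{n/x}.$$

In particular, $\sqrt N=o(Ne^{-x})$.

For the upper bound, note that $S(P)=\mathbb EK_n+\int_1^\infty g$ and that every $\lambda_i\ge\lambda_0$. Define $\hat g^*(u)$ as $\hat g(u)$, with $w_u(s)$ replaced by $e^{-\lambda_0(u-s)}w_u(s)$. Set $\hat S=K_n+\int_1^\infty\hat g^*$.

In the proof of Lemma A.3, the remainder for species $i$ becomes $e^{-\lambda_0u}\Delta_{u/\varrho}(\varrho(\lambda_i-\lambda_0))$. Since $\lambda_0\le1$, that proof gives the same bound multiplied by $e^{-\lambda_0u}$. Its integral over $1\le u\le2$ is $O(n\ell e^{-A/2})=o(Ne^{-x})$. For $u\ge2$, using $\alpha(u)\ge1/u$, the bound is at most a multiple of

$$\frac n{\sqrt x}\Big(1+\sqrt{u/t}\Big)e^{-\lambda_0u-A/u}.$$

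Substitute $u=\sqrt{A/\lambda_0}\,e^y$. The exponent becomes $-x'\cosh y\le-x'-x'y^2/2$, where $x'=2\sqrt{\lambda_0A}=x+o(1)$. The integral is therefore $O(nte^{-x}/x)=O(Ne^{-x})$. Together with $\operatorname{Var}K_n\le n$, this proves the upper bound.

For the lower bound, take $G(z)=c\sqrt n\,e^{-\lambda_0z}H(z)$. The corresponding measure $\nu$ is supported on $[\lambda_0,\infty)$ and has total variation $O(cn)$. By Lemma A.5(b), $|G|\lesssim c\sqrt n$ on $(0,T]$. So (A.4) holds with $r=1$ for small $c$.

The two priors of Lemma A.4 are now supported on $\mathcal Q_N$. Step 4 of that lemma applies to $S(P)$ with $\psi=1$ and $V=N$, because $\int\mathrm d\rho_\pm\le2\delta n/\lambda_0\le N$. Hence $(\int_0^\infty G)^2$ is at most a multiple of the minimax risk plus $N$.

On the interval $[t-t/(2\sqrt x),t]$,

$$\lambda_0u+A\alpha(u)=x\cosh\log(u/t)+o(1)=x+O(1).$$

Lemma A.5(c) gives

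$$\int_1^\infty G\gtrsim\sqrt n\,Be^{-x}\frac t{\sqrt x}\asymp Ne^{-x}.$$

Since $|\int_0^1G|\le\sqrt n$, the lower bound follows. ∎

### A.3. Proof of the result in Section 3.3

*Proof of Theorem 3.* The upper bound follows from Theorem 1, since every record determines the curve. For the lower bound, fix a small $\eta>0$ and put

$$G(z)=k^{1/2-2\eta}\Big(\frac z{1+z}\Big)^rH(z).$$

The function $z/(1+z)$ is the Laplace transform of a signed measure of total variation $2$. By Lemma A.5(a), $G$ is the transform of a measure of total variation at most $k^{1-2\eta+o(1)}$. So the first two conditions in (A.4) hold for large $k$.

For the third condition, use the identity

$$\cos\operatorname{Re}\beta(z)=\frac{2\operatorname{Re}z}{|z|\,(|1+z|+|1-z|)}.$$

On a disc $|z-s|\le\vartheta s$ with $0<s\le T$ and $\vartheta<1$, the right side is at least $\sqrt{1-\vartheta^2}/(T(1+\vartheta))$. We can therefore fix $\vartheta=\vartheta(\eta)$ so that $\operatorname{Re}\beta\le\eta$ on all these discs when $n$ is large.

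On these discs $|H|\lesssim k^\eta$ by Lemma A.5(b), and $|z/(1+z)|\le1\wedge2s$. Cauchy's estimate gives

$$\frac{|G^{(l)}(s)|}{l!}\lesssim k^{1/2-\eta}(2/\vartheta)^r,\qquad l<r,\quad0<s\le T.$$

As $r=o(\ell)$, we obtain $8^r\Gamma_r\le k^{1/2-\eta+o(1)}$, and (A.4) holds.

By Lemma A.5(c), $G\ge0$ on $[1,t]$ and $G\ge k^{1-\omega/2-2\eta+o(1)}$ on $[t-d/2,t]$, where $d=k^{o(1)}$. Also $|\int_0^{\tau\wedge1}G|\le\sqrt k$ and $V=O(k)$. Since $\omega$ is bounded away from $1$, these last terms are negligible for small $\eta$. Lemma A.4 yields $\mathcal M_r(Z)\ge k^{2-\omega-4\eta+o(1)}$, and $\eta$ is arbitrary. ∎
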